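\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\tbb}{\bar t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\D}{\mathfrak D}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Reg}{\mathfrak R}
\newcommand{\Oh}{O_{\rm hit}}
\newcommand{\Om}{O_{\rm miss}}

\begin{document}
\title{\textbf{The Discontinuity Set of the Boltzmann Equation\\ in Non-Convex Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solutions of arbitrary size of the cutoff Boltzmann equation in a bounded $C^1$ domain, with in-flow, diffuse or bounce-back boundary condition. There is a set $\D$, determined by the geometry, outside which every solution with continuous data is continuous. We prove that at each point of $\D$, however late its time, the solution is discontinuous for an open dense set of data. The jump obeys an exact propagation law. For in-flow and diffuse walls this law needs no strict concavity. In a generic smooth domain the jump then survives all repeated grazing, but in some smooth domains it can be extinguished; this settles a case left open by C.~Kim. For Maxwell's boundary condition the formation theorem holds in all domains and the continuity theorem in generic ones. In an exceptional smooth domain, collisions create a discontinuity on a ray that has never met the wall.
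\end{abstract}

\section{Introduction}
Let $F(t,x,v)$ be the distribution of a rarefied gas in a container $\Omega\subset\R^3$ during a time interval $[0,T]$ of arbitrary finite length. It solves
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
where $Q(F_1,F_2)=Q_+(F_1,F_2)-\nu_{F_1}F_2$ and
\[
Q_+(F_1,F_2)=\iint_{\R^3\times\mathbb S^2}B\,F_1(u')F_2(v')\,d\omega\,du,\qquad
\nu_{F_1}=\iint_{\R^3\times\mathbb S^2}B\,F_1(u)\,d\omega\,du .
\]
Here $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+v-v'$. We allow hard and soft potentials with angular cutoff:
\[
B=|v-u|^\gamma q_0\Big(\frac{v-u}{|v-u|}\cdot\omega\Big),\qquad -3<\gamma\le1,\qquad q_0\ge0,\qquad 0<\int_{-1}^1q_0<\infty .
\]
Let $n(x)$ be the outward unit normal. For $x\in\partial\Omega$ and $n(x)\cdot v<0$ we impose
\begin{equation}\label{BC}
F(t,x,v)=\kappa F(t,x,R_xv)+\alpha M(x,v)\sigma_F(t,x)+G(t,x,v),
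\end{equation}
where
\[
\sigma_F(t,x)=\int_{n(x)\cdot u>0}F(t,x,u)\,n(x)\cdot u\,du,\qquad
M(x,v)=\frac{e^{-|v|^2/2T_w(x)}}{2\pi T_w(x)^2},
\]
and the wall temperature $T_w>0$ is continuous. Four cases are considered.

\medskip\noindent
1. \textbf{In-flow}: $\kappa=\alpha=0$, and $G$ is given.\\
2. \textbf{Diffuse reflection}: $\kappa=0$, $\alpha=1$, $G=0$.\\
3. \textbf{Bounce-back reflection}: $\kappa=1$, $\alpha=0$, $G=0$, and $R_xv=-v$.\\
4. \textbf{Maxwell reflection}: $0<\alpha<1$, $\kappa=1-\alpha$, $G=0$.

\medskip\noindent
Except in case 3, $R_xv=v-2(n(x)\cdot v)n(x)$. When $\alpha=0$ we set $T_w=1$. We write $\mu=e^{-|v|^2/2}$.

Kim \cite{Kim} showed that in cases 1--3 some continuous data near $\mu$ produce a discontinuity at a non-convex part of the wall after a short time. Our aim is to find all the points where discontinuities occur, to show that they occur for most data, and to compute how they evolve.

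\subsection{Domain}
The set $\Omega$ is bounded, open and connected, with $C^1$ boundary. We split $\partial\Omega\times\R^3$ into $\gamma_+,\gamma_-,\gamma_0$ according as $n(x)\cdot v$ is positive, negative or zero. For $x\in\bar\Omega$ and $v\ne0$ we use two backward exit times,
\[
\tb(x,v)=\sup\{\tau\ge0:x-sv\in\Omega\text{ for }0<s<\tau\},\qquad
\tbb(x,v)=\sup\{\tau\ge0:x-sv\in\bar\Omega\text{ for }0<s<\tau\},
\]
and we put $\xb=x-\tb v$. As in \cite{Kim}, the concave grazing boundary is
\[
\gamma_0^{\mathbf S}=\{(x,v)\in\gamma_0:\ v\neq0,\ \tb(x,v)>0,\ \tb(x,-v)>0\}.
\]

\begin{definition}
The \textbf{orbit} of $(x,v)$, $v\ne0$, is the sequence given by $(\tau_0,x_0,v_0)=(0,x,v)$ and
\[
\tau_{k+1}=\tau_k+\tb(x_k,v_k),\qquad x_{k+1}=\xb(x_k,v_k),\qquad v_{k+1}=R_{x_{k+1}}v_k .
\]
If $\kappa=0$ it stops at $k=1$. Its $k$th \textbf{contact}, $k\ge1$, is \textbf{transversal} if $n(x_k)\cdot v_{k-1}\ne0$, and \textbf{singular} if $\tbb(x_k,v_{k-1})>0$. The point $(x,v)$ is \textbf{regular} if $(x,v)\notin\gamma_0$ and all contacts are transversal. The set of regular points is $\Reg$.
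\end{definition}
Thus at a singular contact the ray touches the wall and could go on in $\bar\Omega$. Two further geometric notions will appear.

\begin{definition}
A point $x\in\bar\Omega$ is \textbf{focal} if $\{v:(x,v)\notin\Reg\}$ has positive measure. Points $y+r_iv$ at which a line is tangent to $\partial\Omega$, with normals $n_i$, are \textbf{independent tangencies} if the vectors $(n_i,r_in_i)\in\R^6$ are linearly independent.
\end{definition}
\emph{In cases 1--3 there are never any focal points} (Lemma \ref{sard}). One or two tangencies are always independent. Three are independent unless their normals are all parallel.

\subsection{Discontinuity Set and Discontinuity Jump}
\begin{definition}
The \textbf{discontinuity set} is
\[
\D=\{(t,x,v)\in(0,T]\times\Omega\times(\R^3\setminus\{0\}):\text{ the orbit of $(x,v)$ has a singular contact with }\tau_k<t\}.
\]
The \textbf{jump} $[H](z)$ of a bounded function $H$ at $z\in[0,T]\times\bar\Omega\times\R^3$ is the limit, as $\delta\downarrow0$, of its essential oscillation on $B(z,\delta)\cap((0,T)\times\Omega\times\R^3)$. We say that $H$ is continuous at $z$ if $[H](z)=0$.
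\end{definition}
The jump is a seminorm in $H$, is at most $2\|H\|_\infty$, and is upper semicontinuous in $z$.

\subsection{Main Result}
Fix $0<\theta_0\le1/(2\max T_w)$. Let $\A$ be the Banach space of data $d=(F_0,G)$ which are continuous on $\bar\Omega\times\R^3$ and $[0,T]\times(\gamma_-\cup\gamma_0)$, satisfy \eqref{BC} at $t=0$, and have finite norm $\sup e^{\theta_0|v|^2}|F_0|+\sup e^{\theta_0|v|^2}|G|$. In cases 2--4 the datum is just $F_0$.

A \emph{solution} is a function with $|F|\le Ae^{-\theta|v|^2}$ for some $A,\theta>0$, which is absolutely continuous and satisfies \eqref{BE} along almost every characteristic, and whose traces satisfy the initial condition and \eqref{BC} almost everywhere. Let $\U\subset\A$ be the set of all data that have a solution on $[0,T]$. We show in Proposition \ref{analytic} that the solution $F^d$ is unique and that $\U$ is open. If $T_w=1$, it therefore contains a neighborhood of $\mu$. No smallness is assumed below.

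\begin{theorem}[Formation of Discontinuity]\label{T1}
Consider any of the four boundary conditions, in any bounded $C^1$ domain.
\begin{enumerate}
\item For every $z\in\D$, the set $\{d\in\U:[F^d](z)>0\}$ is open and dense in $\U$. It can be reached from any $d\in\U$ by adding an arbitrarily small, smooth, nonnegative datum with bounded velocity support.
\item For every finite Borel measure $m$ on $\D$ there is a residual set of $d\in\U$ for which $[F^d]>0$ $m$-almost everywhere. In particular, for a residual set of data the solution is discontinuous on a dense subset of $\D$.
\end{enumerate}
Both statements also hold within the set of nonnegative data in $\U$.
\end{theorem}

\begin{theorem}[Propagation of Discontinuity]\label{T2}
Let $d\in\U$ and $F=F^d$. In the Maxwell case assume that there are no focal points.
\begin{enumerate}
\item Suppose that a trajectory runs forward from $z'$ to $z$, both with position in $\Omega$, and meets the wall $N<\infty$ times on the way, always transversally ($N=0$ if $\kappa=0$, and $0^0=1$). Then
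\[
[F](z)=\kappa^N\exp\Big(-\int\nu_F\,dt\Big)[F](z'),
\]
where the integral is taken along the trajectory.
\item Let $(x_0,v_0)\in\gamma_0^{\mathbf S}$ and $t_0>0$. Put $z_s=(t_0+s,x_0+sv_0,v_0)$ and $E_s=\exp(-\int_0^s\nu_F(z_r)\,dr)$. For $0<s<\tb(x_0,-v_0)$ with $t_0+s\le T$,
\begin{equation}\label{birth}
[F](z_s)\le E_s\,[F](z_0).
\end{equation}
\begin{enumerate}
\item For in-flow and diffuse reflection, equality holds if the tangencies on the segment
\[
\{x_0-rv_0:0\le r<\min(t_0,\tbb(x_0,v_0))\}
\]
are independent. This is automatic if $t_0\le\tb(x_0,v_0)$.
\item For bounce-back reflection, equality holds if $t_0\le\min_\pm\tb(x_0,\pm v_0)$ and $\tb(x,v)+\tb(x,-v)$ is bounded away from zero for $(x,v)\in\Omega\times\R^3$ near $(x_0,v_0)$.
\item For Maxwell reflection, $[F](z_s)\ge\alpha E_s[F](z_0)$ if $t_0\le\tb(x_0,v_0)$.
\end{enumerate}
\end{enumerate}
\end{theorem}
In cases 1--3, Theorem \ref{T1} and \eqref{birth} show that a discontinuity forms, for an open dense set of data, at any prescribed point of $(0,T)\times\gamma_0^{\mathbf S}$. By upper semicontinuity, $[F](z_0)$ is at least the jump that arrives at $z_0$ along the ray. Hence, in cases 1 and 2, a discontinuity on a line with independent tangencies persists until the line leaves $\bar\Omega$.

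\begin{theorem}[Continuity away from $\D$]\label{T3}
Let $d\in\U$ and $F=F^d$. In the Maxwell case assume that there are no focal points. Then $F$ is continuous at every point of $([0,T]\times\Omega\times\R^3)\setminus\D$. Moreover $Q_+(F,F)$, $\nu_F$, $\sigma_F$ and all velocity moments of $F$ are continuous up to the boundary.
\end{theorem}
By Theorem \ref{T1}, not a single point can be removed from $\D$ in Theorem \ref{T3}. The next theorem concerns the remaining geometric hypotheses.

\begin{theorem}[Generic and Exceptional Domains]\label{T4}
\leavevmode
\begin{enumerate}
\item Let $\Omega_0$ be smooth. A $C^\infty$-residual set of the embeddings of $\partial\Omega_0$ near the inclusion bound domains which have no focal points, and in which the tangencies of every line are independent.
\end{enumerate}
Let $T_w=1$. For each of the following there are a smooth domain, a time $T$, and smooth positive data arbitrarily close to $\mu$ for which it occurs.
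\begin{enumerate}\setcounter{enumi}{1}
\item (In-flow or diffuse reflection.) A ray grazes the wall at three strictly concave points and continues in $\Omega$. The solution is discontinuous on the ray from the first point to the third, and continuous on it after the third.
\item (Bounce-back reflection.) In Theorem \ref{T2} we have $t_0<\min_\pm\tb(x_0,\pm v_0)$ and $[F](z_0)>0$, but $[F](z_s)=0$ for all the $s$ considered there.
\item (Maxwell reflection, any $0<\alpha<1$.) The solution is discontinuous at a point $(t,x,v)$ with $x\in\Omega$, $v\ne0$ and $t<\tb(x,v)$. The density $\int F\,dv$ is discontinuous at an interior point.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{convex}
Consider any of the four boundary conditions. If $\Omega$ is convex, every $F^d$ is continuous on $[0,T]\times\Omega\times\R^3$. If it is not, then for each $t\in(0,T]$ there is $(x,v)\in\Omega\times\R^3$ such that $F^d$ is discontinuous at $(t,x,v)$ for an open dense set of $d\in\U$.
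\end{corollary}

\subsection{Previous Works and Significance of This Work}
Discontinuities issuing tangentially from a convex body were studied numerically by Sone and Takata \cite{ST}. Guo \cite{Guo} constructed global solutions near $\mu$ and proved their continuity away from $\gamma_0$ in strictly convex domains.

The closest work is \cite{Kim}, which treats cases 1--3 for hard potentials, smooth domains and data near $\mu$. Its formation theorem constructs one datum that becomes discontinuous at one grazing point after a short time. In the diffuse case the proof also takes $|v_0|$ large. Theorem \ref{T1} holds at all times and speeds, near every solution, and at almost all points of $\D$ at once. The propagation theorem of \cite{Kim} gives upper and lower bounds with different constants. Its lower bound requires strict concavity along $v_0$ and a small $t_0$. Theorem \ref{T2} replaces the bounds by an identity. Strict concavity turns out to be unnecessary for in-flow and diffuse walls, whereas for bounce-back it cannot simply be dropped (Theorem \ref{T4}.3). Propagation beyond the second regrazing is left undecided in the discussion after \cite[Theorem 2]{Kim}. Theorems \ref{T2} and \ref{T4} show that it holds in generic domains and is false in general. For small data in cases 1--3, Theorem \ref{T3} is essentially \cite[Theorem 3]{Kim}.

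Steady solutions with non-isothermal diffuse walls, and their discontinuities, were studied in \cite{EGKM}. For diffuse reflection, $BV$ regularity in non-convex domains was proved in \cite{GKTT}. For pure specular reflection, which we do not treat, solutions outside a convex obstacle are H\"older continuous \cite{KL,AL}. Briant and Guo \cite{BG} constructed solutions near $\mu$ for Maxwell reflection with $\alpha>\sqrt{2/3}$. They state continuity away from grazing trajectories for all $C^1$ domains; Theorem \ref{T4}.4 shows that this statement needs a restriction on the domain when $\alpha<1$. We know of no earlier formation theorem for Maxwell reflection. For linear models with discontinuous boundary data, the transport and exponential attenuation of jumps are established in \cite{ABDG,CK}.

Some exceptional data must be allowed in Theorem \ref{T1}, since $\mu$ is a continuous solution. We do not classify them. Also, in the in-flow case we perturb $G$, and we make no genericity claim for fixed $G$.

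\subsection{Main Ingredients of the Proofs}
\textbf{1. A formula for the jump.} As in \cite{Kim}, the starting point is that $Q_+(F,F)$ is continuous although $F$ is not. We obtain this by dominated convergence. The solution is then a continuous function of the backward orbit, and its jump is the diameter of the set of values on limits of orbits.

\medskip\noindent\textbf{2. Slow focused beams.} At late times collisions are not a small perturbation of free transport. However, sufficiently slow particles reach any given time without meeting the wall. We focus a narrow beam of them on one point of the wall at one instant. This changes the emitted flux there by a fixed amount, while the scattered part of the perturbation tends to zero. The separation of ballistic and scattered parts by concentrated sources is an idea from inverse transport theory \cite{CS}. For bounce-back, where the wall does not average, we focus the beam on a moving point and change the collision frequency seen by one of two competing orbits.

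\medskip\noindent\textbf{3. Analyticity and transversality.} The solution is analytic in the data, so one discontinuous solution gives a generic set of them. Generic domains are treated by multijet transversality, in the manner of \cite{PS}.

\subsection{Structure of Paper}
Section 2 concerns orbits. Section 3 proves Theorem \ref{T3}, Theorem \ref{T2}.1 and \eqref{birth}. Section 4 reduces Theorem \ref{T1} to a non-vanishing statement and provides the tools for it. Sections 5--7 complete Theorems \ref{T1} and \ref{T2}, and give the examples, for the separate boundary conditions. Section 8 proves Theorem \ref{T4}.1.

\section{Preliminary}
\subsection{Orbits}
\begin{lemma}\label{geo}
\leavevmode
\begin{enumerate}
\item For each $L$, the measure of $\{|v|\le L:\tb(x,v)+\tb(x,-v)\le\varepsilon\}$ tends to zero with $\varepsilon$, uniformly in $x\in\bar\Omega$.
\item Let $(x,v)\notin\gamma_0$ and $v\neq0$, and suppose that no contact before the $k$th is singular. Then $(\tau_i,x_i,v_i)_{i<k}$ is continuous at $(x,v)$, and $\tau_k$ is lower semicontinuous there. If the $k$th contact is not singular either, then $(\tau_k,x_k,v_k)$ is continuous at $(x,v)$.
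\item Let $x\in\Omega$, and let the $k$th contact be the first singular one. There is $\eta>0$ such that, for each $\varepsilon>0$, every neighborhood of $(x,v)$ contains nonempty open sets $\Oh$ and $\Om$ whose orbits satisfy $|\tau_k'-\tau_k|<\varepsilon$ and $\tau_k'>\tau_k+\eta$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $(x,v)\notin\gamma_0$, the chord through $x$ with direction $v$ has two distinct ends on $\partial\Omega$. Both lie within $L\varepsilon$ of $x$, and so does a fixed boundary point $y$ nearest to $x$. Since $\partial\Omega$ is compact and $C^1$, we get $|n(y)\cdot v|\le o(1)|v|$ uniformly.

2. The function $\tbb$ is upper semicontinuous because $\bar\Omega$ is closed. The function $\tb\le\tbb$ is lower semicontinuous off $\gamma_0$ because $\Omega$ is open; on $\gamma_+$ one also uses transversality at the starting point. So $\tb$ is continuous at each non-grazing point whose first contact is not singular. This proves the claim by induction as long as the earlier contacts are transversal.

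For bounce-back, the contacts alternate between the two ends of one chord, and
\begin{equation}\label{bbtimes}
\tau_k=k\,\tb(x,v)+(k-1)\,\tb(x,-v).
\end{equation}
It suffices to apply the preceding remarks to $(x,\pm v)$. For Maxwell reflection, suppose that the first grazing contact, the $j$th, is not singular. Then $v_j=v_{j-1}$ and $\tbb(x_j,v_j)=0$. So all later terms of the orbit equal the $j$th, and none is singular. They are continuous at $(x,v)$ by induction and the upper semicontinuity of $\tbb$.

3. For Maxwell reflection we have just seen that the earlier contacts are transversal, so the flow through them is a local homeomorphism. For bounce-back, $k\le2$ and we use \eqref{bbtimes}. Thus we may assume $k=1$. Near $x_1$ the domain lies on one side of a graph over its tangent plane. Hence there is $\eta>0$ such that, for all small $\delta>0$, the segment $\{x-\delta n(x_1)-sv:0\le s\le\tau_1+2\eta\}$ lies in $\Omega$, while $x+\delta n(x_1)-\tau_1v\notin\bar\Omega$. Both conditions are open. The first gives $\Om$. The second gives $\Oh$, by lower semicontinuity.
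\end{proof}

The first assertion of the next lemma is H.~Dong's observation in \cite{Guo}.
\begin{lemma}\label{sard}
In cases 1--3 there are no focal points. In all cases, almost every point of $\Omega\times\R^3$ and of $\gamma_\pm$ is regular.
\end{lemma}
\begin{proof}
If $\xb(x,v)\ne x$ and $n(\xb)\cdot v=0$, then $v/|v|$ is a critical value of the $C^1$ map $y\mapsto(x-y)/|x-y|$ from $\partial\Omega\setminus\{x\}$ to $\mathbb S^2$. By Sard's theorem such $v$ form a null set. Applying this to $\pm v$ settles cases 1--3. The maps $(x,v)\mapsto(\xb,v)$ on $\gamma_+$ and $(x,v)\mapsto(x,R_xv)$ preserve the measure $|n\cdot v|\,dS\,dv$. Lebesgue measure on phase space is the product of this measure with time along the chords (see \cite{CIP}). The second assertion follows by induction on the number of contacts.
\end{proof}
The same invariance shows that the formulas along orbits below make sense almost everywhere, in the interior and on $\gamma_+$, for functions defined almost everywhere.

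\subsection{Representation along Paths}
A \emph{path} is a sequence $\pi=(\tau_k,x_k,v_k)_{k\ge0}$, with $k\le1$ if $\kappa=0$, such that $0=\tau_0\le\tau_1\le\cdots$, $v_0\ne0$, the segments $[x_k,x_{k+1}]$ lie in $\bar\Omega$, and
\[
x_{k+1}=x_k-(\tau_{k+1}-\tau_k)v_k\in\partial\Omega,\qquad n(x_{k+1})\cdot v_k\le0,\qquad v_{k+1}=R_{x_{k+1}}v_k .
\]
For bounce-back we also require $\tau_k\to\infty$. Unlike an orbit, a path may ignore a tangency. Paths carry the topology of termwise convergence. Put
\[
N(s)=\#\{k\ge1:\tau_k<s\},\qquad \pi(s)=(x_N-(s-\tau_N)v_N,\,v_N)\quad\text{with }N=N(s).
\]
Given functions $\nu,q,f$ and a wall source $W$, with $W=0$ for bounce-back, let $E(s)=\exp(-\int_0^s\nu(t-r,\pi(r))\,dr)$ and
\begin{equation}\label{Phi}
\begin{split}
\Phi(t,\pi)={}&\kappa^{N(t)}E(t)f(\pi(t))+\int_0^t\kappa^{N(s)}E(s)\,q(t-s,\pi(s))\,ds\\
&+\sum_{k\ge1,\ \tau_k<t}\kappa^{k-1}E(\tau_k)\,W(t-\tau_k,x_k,v_{k-1}).
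\end{split}
\end{equation}
Terms of weight zero are omitted. Let $S_\nu(f,W,q)(t,x,v)$ be the value of $\Phi$ on the orbit of $(x,v)$. Integration along characteristics shows that $H=S_\nu(f,W,q)$ is the only solution, bounded for bounded $v$, of
\[
(\partial_t+v\cdot\nabla_x+\nu)H=q,\qquad H|_{t=0}=f,\qquad H=\kappa H\circ R+W\ \text{ on }\gamma_- .
\]

\begin{lemma}\label{path}
Let $f$ and $W$ be continuous, with $f=\kappa f\circ R+W|_{t=0}$ on $\gamma_-\cup\gamma_0$. Let $\nu$ and $q$ be bounded for bounded $v$. If $\nu,q$ are continuous on $[0,T]\times\bar\Omega\times\R^3$, then $\Phi$ is continuous in $(t,\pi)$. If their restrictions to $[0,T]\times\Reg$ are continuous, then so is that of $S_\nu(f,W,q)$.
\end{lemma}
\begin{proof}
Let $\pi^+$ be $\pi$ restarted at $(x_1,v_1)$. Then
\[
\Phi(t,\pi)=\int_0^{t\wedge\tau_1}Eq\,ds+E(t\wedge\tau_1)\times
\begin{cases}f(x_0-tv_0,v_0),&t\le\tau_1,\\ \kappa\Phi(t-\tau_1,\pi^+)+W(t-\tau_1,x_1,v_0),&t\ge\tau_1.\end{cases}
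\]
Iterate this relation, starting from $\Phi^0(t,\pi)=f(x_0,v_0)$. Every iterate $\Phi^m$ equals $f(x_0,v_0)$ at $t=0$. So the two branches agree at $t=\tau_1$, and every iterate is continuous. If $\kappa<1$, then $|\Phi^m-\Phi|\le C\kappa^m$ for bounded speeds. If $\kappa=1$, then $\Phi^m=\Phi$ on the open set $\{\tau_m>T\}$. This proves the first claim.

All points on a regular orbit are regular. Hence the same argument, with dominated convergence, applies on the set of regular orbits. By Lemma \ref{geo}.2 these depend continuously on the starting point.
\end{proof}

\section{Continuity of the Collision Operators and of the Solution}
\subsection{Collision Operators}
We write $\langle v\rangle=(1+|v|^2)^{1/2}$.
\begin{lemma}\label{coll}
Let $|H_i|\le A_ie^{-\theta|v|^2}$ for $i=1,2$.
\begin{enumerate}
\item We have $|\nu_{H_1}|\le C_\theta A_1\langle v\rangle$ and $|Q_+(H_1,H_2)|\le C_\theta A_1A_2\langle v\rangle e^{-\theta|v|^2}$, with $C_\theta$ decreasing in $\theta$.
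\item For fixed $A_i$ and $\theta$, the functions $Q_+(H_1,H_2)$, $Q_+(H_2,H_1)$ and $\nu_{H_1}$ tend to zero as $\int|H_1|\,dv\to0$, uniformly for bounded $v$.
\item Suppose that there are no focal points and that $H=H_1$ is continuous on $[0,T]\times\Reg$. Then $Q_+(H,H)$, $\nu_H$, $\sigma_H$ and the velocity moments of $H$ are continuous everywhere, up to the boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from $|u'|^2+|v'|^2=|u|^2+|v|^2$.

Put $\xi=u-v$. Then $B$ depends only on $(\xi,\omega)$, and
\[
v'=v+(\xi\cdot\omega)\omega,\qquad u'=v+\xi-(\xi\cdot\omega)\omega .
\]
Consider the image of $\mathbf 1_{|\xi|\le L}\,d\xi\,d\omega$ under $(\xi\cdot\omega)\omega$ or under $\xi-(\xi\cdot\omega)\omega$. It is rotation invariant and its radial law is absolutely continuous, so it is absolutely continuous. Therefore the image of $\mathbf 1_{|\xi|\le L}B\,d\xi\,d\omega$ has a density $k_L\in L^1(\R^3)$.

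In part 2, the region $|\xi|>L$ contributes little for large $L$ and bounded $v$. For every $J>0$ the remaining region contributes at most
\[
C\int|H_1(v+y)|k_L(y)\,dy\le CJ\|H_1\|_{L^1}+CA_1\int_{\{k_L>J\}}k_L .
\]
This proves part 2.

For part 3, let $(t_j,x_j,v_j)\to(t,x,v)$. The non-regular velocities at $x$, and at each $x_j$, form a null set. So for almost every $(\xi,\omega)$ all the points $(x_j,v_j')$, $(x_j,u_j')$ and their limits are regular. Dominated convergence gives the continuity of $Q_+$. The other integrals are treated in the same way.
\end{proof}

\subsection{Dependence on the Data}
Fix a solution $F=F^d$ with $|F|\le Ae^{-\theta|v|^2}$. We may assume $\theta\le\theta_0$. We use the classical device of a Gaussian weight that decreases in time. For $\Lambda\ge1$ let
\[
w(t,v)=\exp\Big\{\frac\theta2\Big(1-\frac t{2T}\Big)|v|^2-\Lambda t\Big\},\qquad\|H\|=\|wH\|_\infty,\qquad Y=\{H:\|H\|<\infty\}.
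\]
The same norm is used for initial and wall data.

\begin{lemma}\label{lin}
For large $\Lambda$, the equation $(\partial_t+v\cdot\nabla_x)H=q$, with $H|_{t=0}=f$ and with \eqref{BC} for a source $g$ in place of $G$ ($g=0$ for bounce-back), has a unique solution $H=\mathcal T(f,g,q)$ in $Y$. With $C$ independent of $\Lambda$,
\[
\|\mathcal T(f,g,q)\|\le C\big(\|f\|+\|g\|+\Lambda^{-1/2}\|q/\langle v\rangle\|\big).
\]
\end{lemma}
\begin{proof}
Speed is constant along an orbit, and
\[
\frac{w(t,v)}{w(t-s,v)}=e^{-s(\Lambda+\theta|v|^2/4T)},\qquad\frac{\langle v\rangle}{\Lambda+\theta|v|^2/4T}\le C\Lambda^{-1/2}.
\]
So \eqref{Phi} gives the stated bound for $S_0(f,g,q)$ and its trace, with an extra factor $e^{-\Lambda\tb(x,v)}$ in the wall term. The problem is equivalent to $H=S_0(f,\alpha M\sigma+g,q)$ with $\sigma=\sigma_H$. In the norm $\|e^{-\Lambda t}\sigma\|_\infty$, the affine map $\sigma\mapsto\sigma_H$ has Lipschitz constant at most
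\[
C\sup_{x\in\partial\Omega}\int_{n(x)\cdot u>0}e^{-\Lambda\tb(x,u)}e^{-\theta|u|^2/4}|u|\,du .
\]
By Lemma \ref{geo}.1 this is at most $1/2$ for large $\Lambda$.
\end{proof}

By Lemmas \ref{coll}.1 and \ref{lin} we can fix $\Lambda$ so large that
\begin{equation}\label{contr}
\|\mathcal T(0,0,Q(H_1,h)+Q(h,H_2))\|\le\tfrac12\|h\|\qquad\text{whenever }|H_1|,|H_2|\le Ae^{-\theta|v|^2}.
\end{equation}
Put $Kh=Q_+(F,h)+Q_+(h,F)-\nu_hF$.

\begin{proposition}\label{analytic}
The solution is unique and $\U$ is open. The map $d'\mapsto F^{d'}\in Y$ is real analytic near $d$. Its derivative $h=DF^d[\varphi]$ solves $(\partial_t+v\cdot\nabla_x+\nu_F-K)h=0$ with \eqref{BC} and the datum $\varphi$. If $h\in Y$ solves this equation with right side $q$, zero initial datum and wall source $g$, then
\begin{equation}\label{stab}
\|h\|\le C(\|q\|+\|g\|).
\end{equation}
\end{proposition}
\begin{proof}
Solutions in $Y$ are the zeros of $(d',H)\mapsto H-\mathcal T(d',Q(H,H))$. By Lemmas \ref{coll}.1 and \ref{lin}, this is a continuous polynomial map $\A\times Y\to Y$. By \eqref{contr}, its derivative in $H$ at $(d,F)$ is within $1/2$ of the identity. This gives \eqref{stab}, and the analytic implicit function theorem applies. Two solutions with the same datum obey a common Gaussian bound, so they coincide by \eqref{contr} for that bound.
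\end{proof}

\subsection{Continuity away from $\D$ and the Jump Formula}
In this subsection there are no focal points. Let $Y_c$ be the closed subspace of those elements of $Y$ that have a representative continuous on $[0,T]\times\Reg$. On the closed set $\{|H|\le Ae^{-\theta|v|^2}\}$ consider the map that sends $H$ to $\mathcal T(d,Q(H,H))$, truncated at the levels $\pm Ae^{-\theta|v|^2}$. By \eqref{contr} it is a contraction, and its fixed point is $F$.

This map preserves $Y_c$. Indeed, if $H\in Y_c$, then $Q(H,H)$ is continuous on $[0,T]\times\Reg$ by Lemma \ref{coll}.3. Start the iteration for $\sigma$ in Lemma \ref{lin} from $\sigma_{F_0}(x)$. By Lemmas \ref{path} and \ref{coll}.3, each iterate is continuous and equals $\sigma_{F_0}$ at $t=0$. The same holds for their uniform limit, and Lemma \ref{path} applies once more.

It follows that $F\in Y_c$, and that $Q_+(F,F)$, $\nu_F$, $\sigma_F$ and the moments are continuous. From now on $\Phi$ denotes \eqref{Phi} with
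\[
\nu=\nu_F,\qquad q=Q_+(F,F),\qquad f=F_0,\qquad W=\alpha M\sigma_F+G .
\]
It is continuous by Lemma \ref{path}, and on regular orbits it equals $F$.

For $x\in\bar\Omega$ and $v\ne0$, let $\Pi(x,v)$ be the set of termwise limits of orbits of regular interior points tending to $(x,v)$. Every sequence of such orbits has a convergent subsequence. The limits are paths. For bounce-back this requires that the chord lengths stay away from zero near $(x,v)$, which is automatic if $x\in\Omega$. Since $\Reg$ has full measure and $F$ is continuous on $[0,T]\times\Reg$, we obtain, with this proviso,
\begin{equation}\label{jump}
[F](t,x,v)=\operatorname{diam}\{\Phi(t,\pi):\pi\in\Pi(x,v)\}.
\end{equation}
The formula also shows that the jump is the same if $t$ is held fixed.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $x\in\Omega$, $v\ne0$ and $(t,x,v)\notin\D$. By Lemma \ref{geo}.2, all paths in $\Pi(x,v)$ have the same contacts with $\tau_k<t$. So the diameter in \eqref{jump} is zero. Near a point $(t,x,0)$ there are no contacts before time $T$, and \eqref{Phi} is plainly continuous.
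\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}.1 and of \eqref{birth}]
At zero velocity both jumps vanish. Otherwise, the flow from $z'$ to $z$ is a local homeomorphism preserving regularity. So the limit paths at $z$ are those at $z'$ with the given piece of trajectory prefixed. The corresponding values of $\Phi$ are related by a single affine map, of slope $\kappa^N\exp(-\int\nu_F\,dt)$. Now use \eqref{jump}. In particular $[F](z_s)=(E_s/E_r)[F](z_r)$ for $0<r<s$. Letting $r\downarrow0$ gives \eqref{birth} by upper semicontinuity.
\end{proof}

\section{Concentrated Perturbations}
Focal points are allowed in this section. Let $\A_+$ be the set of nonnegative data in $\A$ that are restrictions of smooth compactly supported functions, and let $\A_0$ be its linear span. The letter $\chi$ denotes a smooth cutoff, in any dimension, with $0\le\chi\le1$, equal to $1$ near the origin and supported in the unit ball.

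\subsection{Reduction of Theorem \ref{T1}}
The following statement is proved in Sections 5.1 and 6.1.
\begin{proposition}\label{key}
Let $d\in\U$ and $z\in\D$. Then $[F^{d+\varphi}](z)>0$ for some arbitrarily small $\varphi\in\A_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $[F^d](z)$ is continuous in $d$, uniformly in $z$. Since $m\{[F^d]\le\delta\}$ decreases to $m\{[F^d]=0\}$ as $\delta\downarrow0$, the set
\[
\U_\varepsilon=\{d\in\U:m\{[F^d]=0\}<\varepsilon\}
\]
is open. We show that it is dense.

Fix $d\in\U$, and a ball about $d$ on which the solution map is analytic. Let $(\varphi_i)$ be a dense sequence in the separable set $\A_+$. Let $V_N$ be the convex open set of $\lambda\in\R^N$ for which $d_\lambda=d+\sum_{i\le N}\lambda_i\varphi_i$ lies in the ball. Let $\D_N$ be the set of $z\in\D$ such that $[F^{d_\lambda}](z)>0$ for some $\lambda\in V_N$. These sets are Borel, since rational $\lambda$ suffice, and they increase to $\D$ by Proposition \ref{key}.

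If $z\in\D_N$, the Hahn--Banach theorem gives a linear functional $L$ on $Y$ with $|LH|\le[H](z)$, such that $\lambda\mapsto LF^{d_\lambda}$ is not identically zero. This function is real analytic, so $[F^{d_\lambda}](z)>0$ for almost every $\lambda\in V_N$. By Fubini's theorem, $m\{[F^{d_\lambda}]=0\}\le m(\D\setminus\D_N)$ for almost every $\lambda$. For large $N$ we thus find arbitrarily small $\lambda$, with positive coordinates, such that $d_\lambda\in\U_\varepsilon$.

Part 1 is the case of a Dirac mass. Part 2 follows by intersecting the sets $\U_{1/k}$. For its last assertion, let $m$ have atoms on a dense sequence. The perturbations used are nonnegative, so the proof also applies within the nonnegative data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
In a convex domain no tangent plane meets $\Omega$. So every non-grazing point with $v\neq0$ is regular, $\D$ is empty, and Theorem \ref{T3} applies. Conversely, suppose that no interior point has a singular first contact. Then $\tb(x,\cdot)$ is continuous for $x\in\Omega$. Since $\tb(x,x-y)\ne1$ for $y\in\Omega\setminus\{x\}$, the set of $y$ with $[x,y]\subset\Omega$ is open and closed in $\Omega$. Hence $\Omega$ is convex. A non-convex domain therefore has a singular first contact, and rescaling $v$ makes $\tau_1<t$. Apply Theorem \ref{T1}.
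\end{proof}

\subsection{The Scattered Part Is Negligible}
Fix $F=F^d$, $\theta$ and $Y$ as in Section 3.2, and write $\nu=\nu_F$. Call a sequence $p_j$ \emph{dominated} if $|p_j|\le Ce^{-\theta'|v|^2}$ for some $\theta'>\theta/2$. Call it \emph{thin} if in addition $\int|p_j|\,dv\to0$ uniformly in $(t,x)$. Call it \emph{thin off $\Gamma$} if it is dominated and this convergence is uniform outside each neighborhood of a set $\Gamma$ of points $(t,x)$. Null sets are disregarded throughout.

By Lemma \ref{coll}.1 and \eqref{Phi}, $K$ and $S_\nu$ preserve domination. A dominated sequence that tends to zero uniformly for bounded $v$ tends to zero in $Y$.

\begin{lemma}\label{ballistic}
Let $\Gamma$ be empty, or let $\Gamma=\{(s,y+sv_*):s\in I\}$, where $I$ is a compact interval or a point. Let $\varphi_j=(f_j,g_j)\in\A$ and $h_j=DF^d[\varphi_j]$. Suppose that $p_j=S_\nu(f_j,W_j,0)$ is thin off $\Gamma$, and that
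\[
\|W_j-\alpha M\sigma_{p_j}-g_j\|\to0 .
\]
Then $\int|h_j-p_j|\,dv\to0$ uniformly, and $\nu_{h_j-p_j}\to0$ uniformly for bounded $v$. If $\Gamma$ has at most one point, then $\|h_j-p_j\|\to0$.
\end{lemma}
\begin{proof}
The sequence $r_j=S_\nu(0,0,Kp_j)$ is dominated. Let $\Gamma_\varepsilon$ be the $\varepsilon$-neighborhood of $\Gamma$, and let $X(s)$ be the position on the orbit of $(x,u)$. By Lemma \ref{coll}.2, for fixed $L$ and $\varepsilon$ and for $|u|\le L$,
\[
|r_j(t,x,u)|\le o(1)+C_L\int_0^t\kappa^{N(s)}\mathbf 1_{\Gamma_\varepsilon}(t-s,X(s))\,ds\qquad(j\to\infty).
\]
This holds in the interior and on $\gamma_+$. If $\Gamma$ has at most one point, the integral is at most $2\varepsilon$, and so $\|r_j\|\to0$.

In general, each straight piece of the orbit spends a time at most $C\varepsilon/\big||u|-|v_*|\big|$ in $\Gamma_\varepsilon$. If $\kappa<1$, the weights of the pieces are summable. For bounce-back there are at most $2+T/(\tb(x,u)+\tb(x,-u))$ pieces. By Lemma \ref{geo}.1 this number is bounded outside a set of $u$ of uniformly small measure. So $r_j$ is thin and $\sigma_{r_j}\to0$ uniformly. Lemma \ref{coll}.2 then gives $\|Kr_j\|\to0$.

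The function $h_j-p_j-r_j$ solves the linearized equation with zero initial datum, right side $Kr_j$, and wall source $\alpha M\sigma_{p_j+r_j}+g_j-W_j$. By \eqref{stab} it tends to zero in $Y$.
\end{proof}

The next lemma detects a discontinuity through the collision frequency. For $H\in Y$ let
\[
I_H(t,x,v)=\int_0^t\nu_H(t-s,\pi(s))\,ds,
\]
where $\pi$ is the orbit of $(x,v)$.

\begin{lemma}\label{atten}
Let $z=(t,x,v)$ with $x\in\Omega$ and $v\ne0$. Assume either bounce-back reflection or $t<\tb(x,v)$. If $[F^{d+\varphi}](z)=0$ for all small $\varphi\in\A_0$, then $[I_h](z)=0$ for every $h=DF^d[\varphi]$ with $\varphi\in\A_0$.
\end{lemma}
\begin{proof}
Fix $d'\in d+\A_0$ near $d$. Functions with zero jump at $z$ form a closed subspace, so $DF^{d'}[\varphi]$ has zero jump at $z$ for all $\varphi\in\A_0$. Take
\[
f_j(y,u)=\psi(y)\,\chi(j(|u|-|v|)),\qquad g_j=W_j=0 .
\]
Here $\psi=1$ for bounce-back. Otherwise $0\le\psi\in C_c^\infty(\Omega)$, with $\psi=1$ near $x-tv$. These data lie in $\A_+$ for large $j$. The function $p_j=S_{\nu_{F^{d'}}}(f_j,0,0)$ is supported in a shell of speeds of width $2/j$. So it is thin and $\sigma_{p_j}\to0$. Lemma \ref{ballistic}, applied at $d'$ with $\Gamma$ empty, gives $[p_j](z)\to0$.

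Near $z$ we have $p_j=\exp(-I_{F^{d'}})$. Hence $[I_{F^{d'}}](z)=0$. The map $H\mapsto I_H$ is bounded and linear from $Y$ into $L^\infty$ of a neighborhood of $z$, so we may differentiate in $d'$.
\end{proof}

\section{In-Flow and Diffuse Reflection Boundary Conditions}
\subsection{Formation of Discontinuity}
This subsection uses only $\kappa<1$, so it covers Maxwell reflection as well. We first make the wall emit a short pulse at a prescribed place and time.

\begin{lemma}\label{pulse}
Let $\kappa<1$, $(t_*,x_*)\in(0,T)\times\partial\Omega$ and $a>0$. For large $j$ there are $\varphi_j\in\A_+$ and a dominated sequence of wall sources $V_j\ge0$ with the following properties, where $c,C>0$ do not depend on $j$.
\begin{enumerate}
\item $V_j$ is supported where $|(t,x)-(t_*,x_*)|\le C/j$.
\item $V_j\ge c$ where $|(t,x)-(t_*,x_*)|\le c/j$ and $a/2\le|v|\le2a$.
\item With $P_j=S_\nu(0,V_j,0)$, we have $DF^d[\varphi_j]-P_j\to0$ uniformly on $\{|v|\ge a/2\}$.
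\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1.} We claim that, for any dominated $V_j$ with property 1, $P_j$ is thin off $\{(t_*,x_*)\}$ and $\sigma_{P_j}\to0$ uniformly.

The $k$th term of $P_j(t,x,u)$ is bounded by $C\kappa^{k-1}e^{-\theta|u|^2/2}$. It vanishes unless $|t-t_*-\tau_k(x,u)|\le C/j$. Fix $\delta>0$, and first let $t\ge t_*+\delta$. Since $\tau_k$ is homogeneous of degree $-1$ in $u$, for each direction of $u$ the speed is confined to an interval of relative length $O(1/j\delta)$. Summing over $k$ gives $\int\langle u\rangle|P_j|\,du=O(1/j\delta)$.

Now let $t\le t_*+\delta$, with $j$ large. Then $P_j(t,x,u)\ne0$ requires
\[
t\ge t_*-C/j,\qquad|x-x_*|\le2\delta|u|+C/j,\qquad\tb(x,u)\le2\delta .
\]
Outside a fixed neighborhood of $(t_*,x_*)$ and for small $\delta$, the first two conditions force $|u|\ge c/\delta$. The third makes $\sigma_{P_j}$ uniformly small with $\delta$, by Lemma \ref{geo}.1. This proves the claim.

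\textbf{Step 2.} For in-flow take $f_j=0$ and $g_j=V_j=\chi(j(t-t_*,x-x_*))\psi(v)$, with a smooth cutoff $\psi$ equal to $1$ for $|v|\le2a$. Lemma \ref{ballistic} gives property 3.

\textbf{Step 3.} Let $\alpha>0$. Choose $0<\rho<a/4$ so small that in $B(x_*,4\rho T)$ the wall is a graph of slope at most $1/10$ over its tangent plane at $x_*$. Let $\psi\ge0$ be smooth, nonzero, and supported in $\{|u-\rho n(x_*)|\le\rho/2\}$. Put
\[
f_j(y,u)=\psi(u)\,\chi(j(y+t_*u-x_*)).
\]
A particle starting in the support of $f_j$ moves along $x_*+(t-t_*)u+O(1/j)$. For large $j$ it starts in $\Omega$ and crosses the graph exactly once, transversally, within $C/j$ of $(t_*,x_*)$. Thus $f_j\in C_c^\infty(\Omega\times\R^3)$, and $\varphi_j=f_j$ lies in $\A_+$.

Let $\beta_j(t,x,u)$ be $f_j(x-tu,u)$ times the attenuation factor $\exp(-\int\nu)$ along the straight ray. This beam vanishes on $\gamma_-$ and for $|u|\ge a/2$. On its support $|x-x_*-(t-t_*)u|\le1/j$, so it is thin off $\{(t_*,x_*)\}$. For $(t,x)$ within $c/j$ of $(t_*,x_*)$ we have $\beta_j\ge c\psi(u)$, and hence $\sigma_{\beta_j}\ge c$ on the wall. Therefore
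\[
V_j=\kappa\beta_j\circ R+\alpha M\sigma_{\beta_j}
\]
is dominated and has properties 1 and 2. With $W_j=\alpha M\sigma_{\beta_j}$ we have $p_j=S_\nu(f_j,W_j,0)=\beta_j+P_j$. By Step 1, $\|W_j-\alpha M\sigma_{p_j}\|=\|\alpha M\sigma_{P_j}\|\to0$. Lemma \ref{ballistic} gives property 3.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $\kappa<1$]
Let $z=(t,x,v)\in\D$, and let the $k$th contact be the first singular one. The earlier contacts are transversal, so $\tau_{k-1}<\tau_k<t$. Apply Lemma \ref{pulse} with $(t_*,x_*)=(t-\tau_k,x_k)$ and $a=|v|$. Fix a large $j$, and take the sets of Lemma \ref{geo}.3 very close to $(x,v)$, with very small $\varepsilon$. Consider times very close to $t$.

On $\Oh$ the $k$th term of $P_j$ is at least a constant $c'>0$ independent of $j$, and all other terms are nonnegative. On $\Om$ no contact occurs within $C/j$ of the time $t_*$, so $P_j=0$. Hence $[DF^d[\varphi_j]](z)\ge c'-o(1)>0$. Consequently $F^{d+\varepsilon\varphi_j}$ cannot have zero jump at $z$ for all small $\varepsilon$.
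\end{proof}

\subsection{Propagation of Discontinuity}
\begin{proof}[Proof of Theorem \ref{T2}.2(a)]
Let $r_*=\min(t_0,\tbb(x_0,v_0))$ and $Z=\{r\in[0,r_*):x_0-rv_0\in\partial\Omega\}$. The set $Z$ is finite by independence. For a path starting at $(x_0,v_0)$, the value $\Phi(t_0,\pi)$ depends only on $r=\min(\tau_1,t_0)\in Z\cup\{r_*\}$. Call it $\Phi_r$. By \eqref{jump}, $[F](z_0)\le\operatorname{diam}\{\Phi_r\}$. We show that every $r$ is seen from $z_s$.

Fix $r\in Z\cup\{r_*\}$. By independence there is an affine function $\xi:\R\to\R^3$ such that $\xi(\rho)\cdot n(x_0-\rho v_0)$ equals $-1$ for $\rho\in Z$ with $\rho<r$, and equals $+1$ at $\rho=r$ if $r\in Z$. Consider the lines
\[
\ell_\delta(\rho)=x_0-\rho v_0+\delta\xi(\rho).
\]
Let $\zeta$ be a $C^1$ defining function, with $\Omega=\{\zeta<0\}$. Uniformly for $-s\le\rho\le r$,
\[
\zeta(\ell_\delta(\rho))=\zeta(\ell_0(\rho))+\delta\,\nabla\zeta(\ell_0(\rho))\cdot\xi(\rho)+o(\delta),\qquad\zeta(\ell_0(\rho))\le0 .
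\]
Fix a small $\varepsilon>0$. On $[-s,r-\varepsilon]$, the second term is at most $-c\delta$ near $Z$, and the first is at most $-c$ elsewhere. So $\ell_\delta([-s,r-\varepsilon])\subset\Omega$ for small $\delta>0$. If $r\in Z$, then also $\ell_\delta(r)\notin\bar\Omega$. These conditions are open, so they hold for some regular orbits.

Letting $\delta\to0$ and $\varepsilon\to0$, we find a path in $\Pi(x_0+sv_0,v_0)$ with $\min(\tau_1-s,t_0)=r$. Its value at time $t_0+s$ is $E_s\Phi_r$ plus a term independent of $r$. Hence $[F](z_s)\ge E_s\operatorname{diam}\{\Phi_r\}\ge E_s[F](z_0)$.
\end{proof}

\subsection{Extinction of Discontinuity}
\begin{proof}[Proof of Theorem \ref{T4}.2]
Choose a smooth domain containing the open segment from $0$ to $8e_1$, except for the points $ie_1$, $i=1,2,3$. Let the segment meet the wall transversally at its ends, and let
\[
\Omega=\{y:(-1)^{i+1}y_3>-(y_1-i)^2\}\qquad\text{near }ie_1,\quad i=1,2,3 .
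\]
Take $T=9$ and $z(r)=(1+r,re_1,e_1)$. For $i=0,1,2,3$ and $r\ge i$, let $\Psi_i(r)$ solve
\[
\Psi_i'=Q_+(F,F)(z(r))-\nu_F(z(r))\Psi_i,\qquad\Psi_i(i)=W(z(i)).
\]
This is the value of $\Phi$ at $z(r)$ on the path that ends at $ie_1$.

Two tangencies are always independent. By the preceding proof, for $1<r<3$, $r\neq2$, all paths ending at $ie_1$ with $i<r$ belong to $\Pi(re_1,e_1)$. By a diagonal argument and Lemma \ref{geo}.3, all four paths belong to $\Pi(3e_1,e_1)$. For $3<r<8$, however, the path ending at $0$ does not occur. Indeed, a nearby line passing all three tangencies inside $\Omega$ would have $y_3>0$ at $y_1=1$ and $y_1=3$, and $y_3<0$ at $y_1=2$. It therefore suffices to find data for which
\begin{equation}\label{tune}
\Psi_0(3)\ne\Psi_1(3)=\Psi_2(3)=\Psi_3(3).
\end{equation}

For each $i$ choose open sets shrinking to $z(3)$ on which $\xb\to ie_1$ uniformly. Let $L_iH$ be the limit, along a fixed free ultrafilter, of the means of $H$ over these sets. Then $L_i$ is a bounded linear functional on $Y$, and $L_iF^d=\Psi_i(3)$.

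Apply Lemma \ref{pulse} at the solution $\mu$, with $a=1$ and $(t_*,x_*)=(1+l,le_1)$, to get data $\varphi_j^l$ for $l=0,\dots,3$. As $j\to\infty$, the off-diagonal entries of the matrix $(L_iDF^\mu[\varphi^l_j])_{i,l}$ tend to zero, and its diagonal entries stay above a positive constant. Fix $j$ for which the matrix is invertible. By the inverse function theorem, the vector $(\Psi_i(3))_i$ for the datum $\mu+\sum_l\lambda_l\varphi_j^l$ covers a neighborhood of $\mu(e_1)(1,1,1,1)$ as $\lambda$ ranges over any neighborhood of $0$. This gives \eqref{tune}. The data are positive for small $\lambda$, since the perturbations have bounded velocity support.
\end{proof}
At the third tangency of this example, $t_0=4<5=\tb(x_0,-v_0)$. So the time restriction in the lower bound of \cite[Theorem 2]{Kim} must be read as $t_0<\tb(x_0,v_0)$, which is the condition used in its proof.

\section{Bounce-Back Boundary Condition}
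\subsection{Formation of Discontinuity}
\begin{proof}[Proof of Proposition \ref{key} for bounce-back]
Let $z=(t,x,v)\in\D$, and let the $k$th contact be the first singular one. Choose a nondegenerate compact interval $J\subset(\tau_k,\min(t,\tau_k+\eta))$ close to $\tau_k$, with $\eta$ as in Lemma \ref{geo}.3. Let the sets $\Oh$ and $\Om$ shrink to $(x,v)$, with $\varepsilon\to0$. For $s$ near $J$, the positions on their orbits tend respectively to
\[
X(s)=x_k+(s-\tau_k)v_{k-1}\in\Omega\qquad\text{and}\qquad x_k-(s-\tau_k)v_{k-1}\ne X(s).
\]
So in space-time the first family follows $\Gamma=\{(t-s,X(s)):s\in J\}$, while the second stays a fixed distance from $\Gamma$.

Choose $\rho>0$ with $2\rho T<\operatorname{dist}(X(J),\partial\Omega)$, and put
\[
\Sigma=\{(X(s)-(t-s)u,\,u):s\in J,\ |u|\le\rho\}.
\]
Take $f_j\in C_c^\infty(\Omega\times\R^3)$ with $0\le f_j\le1$, equal to $1$ near $\Sigma$ and supported within $1/j$ of $\Sigma$. For large $j$, particles starting in its support do not reach the wall by time $T$. Thus $p_j=S_\nu(f_j,0,0)$ is, at $(r,y,u)$, comparable to $f_j(y-ru,u)$.

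If $(r,y)\notin\Gamma$, the velocities with $(y-ru,u)\in\Sigma$ lie on the curve $u=(y-X(s))/(r-t+s)$, which is a null set. By dominated convergence, $\int f_j(y_j-r_ju,u)\,du\to0$ whenever $(r_j,y_j)\to(r,y)\notin\Gamma$. By compactness, $p_j$ is thin off $\Gamma$.

It follows that $I_{p_j}=o(1)$ on the second family. On a neighborhood of $\Gamma$, depending on $j$, we have $p_j\ge c$ for $|u|\le\rho$. So $\nu_{p_j}\ge c$ there for velocities near $\pm v$. Since $p_j\ge0$, we get $I_{p_j}\ge c|J|$ on the first family, sufficiently close to $z$. By Lemma \ref{ballistic}, $h_j=DF^d[f_j]$ satisfies $[I_{h_j}](z)\ge c|J|-o(1)>0$. Lemma \ref{atten} completes the proof.
\end{proof}

\subsection{Propagation of Discontinuity}
\begin{proof}[Proof of Theorem \ref{T2}.2(b)]
Assume $t_0\le\min_\pm\tb(x_0,\pm v_0)$. Let $\Phi_\pm$ be the value at $(t_0,x_0,\pm v_0)$ of the Duhamel formula along the straight ray from the initial plane. A path in $\Pi(x_0+sv_0,v_0)$ has either $\tau_1\ge s+t_0$, or $\tau_1=s$ and $\tau_2\ge s+t_0$. Both kinds occur, by Lemma \ref{geo}.3. So, without any assumption on the chords,
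\begin{equation}\label{bbjump}
[F](z_s)=E_s|\Phi_+-\Phi_-| .
\end{equation}
Under the assumption on the chords, \eqref{jump} applies at $z_0$. A limit path there has either $\tau_1\ge t_0$, or $\tau_1=0<\tau_2$, which forces $\tau_2\ge t_0$. Hence $[F](z_0)\le|\Phi_+-\Phi_-|$, and equality holds in \eqref{birth}.
\end{proof}
If the wall is $C^2$ and strictly concave along $v_0$, the assumption on the chords holds. Indeed, the height of a nearby line above the wall is then strictly convex near $x_0$, so it cannot be positive between two close zeros.

\subsection{A Trapped Discontinuity}
\begin{proof}[Proof of Theorem \ref{T4}.3]
Let $\Omega$ be smooth, symmetric under $y_1\mapsto-y_1$, and equal to $\{y_3>y_2y_1^2-y_1^4\}$ near the origin. Then $(x_0,v_0)=(0,e_1)\in\gamma_0^{\mathbf S}$. Fix $0<t_0<\tb(0,\pm e_1)$ and $T>t_0$. The chord through $(0,\varepsilon,\varepsilon^2/8)$ in the direction $e_1$ has length less than $\sqrt{2\varepsilon}$, and so have all nearby chords.

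Take $f_j=\chi(2|y|/t_0)\chi(j(|u|-1))$ and $p_j=S_{\nu_\mu}(f_j,0,0)$. Near $z_0$, the function $p_j$ equals $e^{-t\nu_\mu(u)}$ on the short chords. It vanishes near $(t_0,\delta e_3,e_1)$ for small $\delta>0$, since the backward rays from there reach the initial plane near $-t_0e_1$. By Lemma \ref{ballistic} with $\Gamma$ empty, $[DF^\mu[f_j]](z_0)>0$ for large $j$. So $F=F^{\mu+\lambda f_j}$ has $[F](z_0)>0$ for small $\lambda>0$.

By uniqueness, $F$ is invariant under $(y_1,u_1)\mapsto(-y_1,-u_1)$. Hence $\Phi_+=\Phi_-$, and \eqref{bbjump} gives $[F](z_s)=0$.
\end{proof}

\section{Maxwell Boundary Condition}
\subsection{Formation and Propagation of Discontinuity}
Formation was proved in Section 5.1.

\begin{proof}[Proof of Theorem \ref{T2}.2(c)]
Define $\Phi_+$ as in Section 6.2, and put $\Phi_w=M(x_0,v_0)\sigma_F(t_0,x_0)$. We have $R_{x_0}v_0=v_0$ and $t_0\le\tb(x_0,v_0)$. So a path starting at $(x_0,v_0)$ makes some number $l\in\{0,1,\dots,\infty\}$ of contacts at $x_0$, and no other contact before time $t_0$. Since $\alpha=1-\kappa$, its value is
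\[
\Phi_w+\kappa^l(\Phi_+-\Phi_w).
\]
Thus $[F](z_0)\le|\Phi_+-\Phi_w|$. The values at $z_s$ have the same form, up to one affine map of slope $E_s$. By Lemma \ref{geo}.3, both $l=0$ and some $l\ge1$ occur there. Hence $[F](z_s)\ge(1-\kappa)E_s|\Phi_+-\Phi_w|$.
\end{proof}

\subsection{A Discontinuity Created by Collisions}
\begin{proof}[Proof of Theorem \ref{T4}.4]
\textbf{Step 1: the domain.} In the plane, let $O$ be the unit disk centered at $(0,-1)$, and let $P=(3,3)$. For $y$ near $(3,0)$, consider the tangent to $O$ that passes through $y$ and touches $O$ near the origin. Let $\ell(y)$ be its length plus the signed arc length from the origin to the point of tangency. Then $\nabla\ell(y)$ is the unit direction of this tangent. The level curve of $\ell(y)+|y-P|$ through $(3,0)$ has normal $\nabla\ell-(P-y)/|P-y|$. So it is a mirror that reflects all these tangents to $P$.

Let $\Omega'$ be a smooth bounded planar domain containing the broken line from $(-2,0)$ to $(3,0)$ to $(3,5)$, except for the points $(0,0)$ and $(3,0)$. Near these two points let its boundary be $\partial O$ and the mirror, respectively. Let $\Omega$ be a smooth bounded domain that agrees with $\Omega'\times\R$ for $|y_3|<10$. Take $T=11/10$.

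Follow backward the planar ray that passes a point $p$ near $P$ at an angle $\vartheta$ near $\pi/2$. Let $D(p,\vartheta)$ be the distance from its reflected line to the center of $O$, minus $1$. Then $D(P,\vartheta)=0$ for all such $\vartheta$. Reflection is a local diffeomorphism of the space of lines, so $D$ has nonzero differential in the line coordinates $(p_1,\vartheta)$. Therefore $\partial_{p_1}D(P,\pi/2)\ne0$. Thus, for small $\delta>0$, all these rays hit $O$ when $p$ is close enough to one of the points $P\pm\delta e_1$, and they all miss $O$ when $p$ is close enough to the other.

\textbf{Step 2: the beam.} Let $I$ be a small compact interval about $1$, and let $U$ be a small closed ball about $(0,7,0)$. Put $\Gamma=\{(s,(P,s)):s\in I\}$. Consider the billiard trajectories on $[0,T]$ that pass through $\Gamma$ with velocity in $U$. Their projections start near $(-1,0)$, touch $O$, reflect at the mirror, and pass $P$. Let $\Sigma$ be the compact set of their initial states. Choose cutoffs $f_j$ of $\Sigma$ as in Section 6.1, and put $p_j=S_{\nu_\mu}(f_j,0,0)$ and $h_j=DF^\mu[f_j]$.

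A trajectory starting near $\Sigma$ makes at most one reflection on $O$, which is almost tangential. So the supports of $p_j$ accumulate only on the trajectories issuing from $\Sigma$. At a point $(t,y)\notin\Gamma$, interior or not, these trajectories have only finitely many planar directions. Their velocities there form a null set. As in Section 6.1, $p_j$ is thin off $\Gamma$, and $\sigma_{p_j}\to0$ uniformly because $\Gamma$ does not meet the wall. So Lemma \ref{ballistic} applies with $W_j=0$.

\textbf{Step 3: the jump.} Fix a large $j$, and approach $(s,(P,s))$ from the two sides found in Step 1. The contributing backward orbits have the same limiting initial states on both sides. They make one reflection on one side and two on the other. By dominated convergence, $\nu_{p_j}(\cdot,\cdot,e_3)$ has one-sided limits $\kappa a_j(s)$ and $\kappa^2a_j(s)$. Here $a_j\ge0$, and $a_j\ge c$ on $I$ with $c>0$ independent of $j$. A statement of the same form holds for $\int p_j\,du$.

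Let $z=(T,(P,T),e_3)$. Its backward ray stays in $\Omega$ for a time longer than $T$, and contains $\Gamma$. Displacing this ray by $\pm\delta e_1$ and letting $\delta\to0$, we obtain $[I_{p_j}](z)\ge\kappa(1-\kappa)c|I|$. By Lemma \ref{ballistic}, for large $j$ we have $[I_{h_j}](z)>0$, and $\int h_j\,du$ is discontinuous at $(1,(P,1))$.

By Lemma \ref{atten}, $F^{\mu+\varphi}$ is discontinuous at $z$ for some arbitrarily small $\varphi\in\A_0$. Also, the density of $F^{\mu+\lambda f_j}$ is discontinuous for small $\lambda\ne0$. The analyticity argument of Section 4.1 gives arbitrarily small $\varphi\in\A_+$ for which both hold.
\end{proof}
The test data used here and in Lemma \ref{atten} have mass tending to zero. Subtracting multiples of $\mu$ that tend to zero, we see that the example also exists among positive data with the same total mass as $\mu$.

\section{Generic Domains}
We use the following consequence of the multijet transversality theorem \cite[Chapter II, Theorem 4.13]{GG}. Let $Z\subset(\R^3\times\R P^2)^m$ be semialgebraic of dimension less than $3m$. Then, for a residual set of smooth embeddings of a closed surface, no $m$ distinct points of the image, together with their normal lines, form an element of $Z$. Indeed, $Z$ is a finite union of submanifolds of codimension greater than $2m$, and the map from $1$-jets of immersions to points and normal lines is a submersion. Countably many such sets can be avoided at once.

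\begin{proof}[Proof of Theorem \ref{T4}.1]
\textbf{Tangencies.} Configurations of $m$ collinear points, with normals orthogonal to the line, have dimension $4+2m$. For $m=5$ this is less than $15$. For $m=3$, dependence means that the normals are parallel, which leaves dimension $8<9$. For $m=4$, dependence is the vanishing of a determinant, because the vectors $(n_i,r_in_i)$ lie in a four-dimensional space. For any distinct $r_i$ this determinant is nonzero when $n_1=n_2\perp n_3=n_4$. So dependent configurations have dimension at most $11<12$. A generic surface avoids all three sets.

\textbf{Focal points.} Only Maxwell reflection needs attention. Suppose that $x$ is focal. The non-regular velocities at $x$ form a cone of positive measure. If $x\in\partial\Omega$ we may restrict to outgoing velocities, because $R_x$ preserves measure. The cone meets one of the six planes $\{v\cdot e_l=\pm1\}$ in a set of positive area. By the Lebesgue density theorem, this set contains a progression $v^i=v^0+ih$, $i=1,\dots,8$, with $h\ne0$. The triple $(x,v^0,h)$ has $3+2+2=7$ parameters.

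Follow each of the eight orbits up to its first grazing contact. Let $m$ be the number of distinct contact points so obtained. The eight first contacts $x-s_iv^i$, $s_i>0$, are distinct, and each adds one parameter. Each of the other $m-8$ points adds at most three. At a point where some orbit is reflected transversally, the law of reflection determines the normal line from $x$ and the contact points. At most eight points remain. At each of them the normal is orthogonal to a segment that is already determined, so it adds one parameter.

Hence the $m$ points with their normal lines lie in a semialgebraic set of dimension at most
\[
7+8+3(m-8)+8=3m-1 .
\]
This set depends only on the chosen plane and on the order in which the eight orbits visit the $m$ points. There are countably many such sets, and a generic surface avoids them all.
\end{proof}

\end{document}
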